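# Hilbert functions of Artinian Gorenstein algebras with the strong Lefschetz property over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** N. Altafi proved that in characteristic zero the Hilbert functions of Artinian Gorenstein algebras with the strong Lefschetz property are exactly the SI-sequences. We extend this characterization to finite fields $\mathbb F_q$ with $q\ge5$, with both the algebra and its Lefschetz element defined over $\mathbb F_q$. In codimension three no further hypothesis is needed. In arbitrary codimension we assume that $h_q-h_{q-1}<\binom{q+2}{2}$. There is no bound on the socle degree and no condition on the characteristic.

## 1. Introduction

Let $A$ be a standard graded Artinian algebra over a field $k$. It has the weak Lefschetz property (WLP) if, for some $\ell\in A_1$, all maps $\times\ell:A_i\to A_{i+1}$ have maximal rank. It has the strong Lefschetz property (SLP) if, for some $\ell\in A_1$, all maps $\times\ell^j:A_i\to A_{i+j}$ do. In this paper no extension of $k$ is allowed in choosing $\ell$.

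T. Harima [8] showed that the Hilbert functions of Artinian Gorenstein algebras with the WLP are the SI-sequences. N. Altafi [1, Theorem 3.2] proved the same for the SLP in characteristic zero. That statement can also be deduced from the work of L. Billera and C. Lee [3] and R. Stanley [14] on simplicial polytopes. A. Schweitzer and L. Vecchi [13, Section 2] record a version that includes the Hodge–Riemann relations. S. Murai [10] proved the SLP in every characteristic for squeezed spheres, which include the spheres of Billera and Lee. The characterization is therefore known over every infinite field.

These constructions use general points, coefficients or systems of parameters. Over a finite field they apply only when the field is large in terms of the sequence. This difficulty is real: L. Roberts and M. Roitman [11] showed that over every finite field some differentiable O-sequence is not the Hilbert function of a reduced algebra. So the sets of points used in [1] need not exist.

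Our main result, Theorem 3.5, proves the characterization over $\mathbb F_q$, $q\geq5$, for all sequences with $h_q-h_{q-1}<\binom{q+2}{2}$. In particular it holds in codimension three over every field with at least five elements, Corollary 4.1. For the WLP the restriction $q\ge5$ can be dropped, Theorem 4.2. We do not settle the remaining cases, which are listed in the closing summary.

In place of points we use Gorenstein schemes on multiple lines, and we construct the dual generator one layer at a time. Several ingredients come from elsewhere. Adding a layer is a Geronimus transformation in the theory of orthogonal polynomials [2]. Terminating a layer is a flat extension in the spirit of R. Curto and L. Fialkow [4]. Different planes are glued by the classical lifting of monomial ideals [7]. The induction on success probabilities in Lemma 3.2 follows the counting method of M. Rosenfeld [12].

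## 2. Preliminaries

Throughout, $k$ is a field and $q=|k|$, possibly infinite. For a sequence $h=(h_0,\dots,h_d)$ of positive integers, put $h_{-1}=0$ and
$$g_j=h_j-h_{j-1}\quad(0\le j\le d/2),\qquad g_j=0\quad(j>d/2).$$
Then $h$ is an *SI-sequence* if it is symmetric and $g$ is an O-sequence, that is, the Hilbert function of a standard graded algebra.

Let $R=k[x,y]$ and $P=R[z_1,\dots,z_r]$ with $r\geq0$. Write $P_{\le j}$ for the polynomials of degree at most $j$. Polynomials act on linear functionals $\varphi:P\to k$ by $(f\varphi)(p)=\varphi(fp)$. We say that $\varphi$ is *nondegenerate* on a subspace if the bilinear form $\varphi(pp')$ is.

**Definition 2.1.** A functional $\varphi$ is *normal* if, for all $j$ and all $f\in P_{\le j}$, the vanishing of $f\varphi$ on $P_{\le j}$ implies $f\varphi=0$.

Normality is a characteristic-free form of the non-vanishing of all higher Hessians at one point.

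**Lemma 2.2.** *Let $h$ be symmetric and $t=\lfloor d/2\rfloor$. Suppose that $\dim P_{\le j}\varphi=h_j$ for $j\le t$ and that $P_{\le t}\varphi=P\varphi$. Then there is an Artinian Gorenstein $k$-algebra with Hilbert function $h$ and the WLP. If $\varphi$ is normal, this algebra has the SLP.*

*Proof.* Let $S=P[x_0]$, and identify $S_j$ with $P_{\le j}$ by setting $x_0=1$. Since $P=P_{\le t}+\operatorname{Ann}\varphi$, a functional $f\varphi$ that vanishes on $P_{\le t}$ is zero. In particular $\varphi$ is nonzero on $S_d$. By Macaulay duality it defines an Artinian Gorenstein quotient $A$ of $S$, of socle degree $d$, with
$$A_j=P_{\le j}/\{f:\ f\varphi\text{ vanishes on }P_{\le d-j}\}.$$
For $j\le d-t$ this space is $P_{\le j}\varphi$, and $x_0$ acts by inclusion between these spaces. By duality, $A$ has Hilbert function $h$ and $\times x_0$ is surjective in the remaining degrees.

For $j\le t$ and $f\in P_{\le j}$, we have $x_0^{d-2j}f=0$ in $A$ exactly when $f\varphi$ vanishes on $P_{\le j}$. So normality makes every map $\times x_0^{d-2j}:A_j\to A_{d-j}$ bijective, which gives the SLP. ∎

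Order monomials lexicographically with $z_r>\dots>z_1>y>x$, without first comparing degrees. A finite set $\mathcal O$ of monomials is a *lex set* if
$$w\in\mathcal O,\quad w'\le w,\quad \deg w'\le\deg w\quad\Longrightarrow\quad w'\in\mathcal O.\tag{L}$$
In that case $\mathcal O:y^i=\{w:y^iw\in\mathcal O\}$ is a lex set contained in $\mathcal O$.

**Theorem 2.3** (Macaulay [9]). *Let $g$ be a finite O-sequence with $g_1\le r+2$. Taking the $g_j$ smallest monomials of degree $j$, for all $j$, gives a set closed under division.*

This set is a lex set, because in the situation of (L) we have $w'x^{\deg w-\deg w'}\le w$.

For a lex set $\Lambda\subset R$, let $\lambda_i$ be the number of its monomials of the form $x^uy^i$. By (L), $\lambda_{i+1}<\lambda_i$ unless both are zero. Let $Y_e(\Lambda)$ be the span of the monomials of $\Lambda$ other than the $x^u$ with $u>e$.

**Definition 2.4.** The only functional *admissible* for the empty set is zero. A functional $\psi$ on $R$ is *admissible* for $\Lambda\ne\emptyset$ if

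1. $y\psi$ is admissible for $\Lambda:y$;
2. $\dim R\psi=|\Lambda|$;
3. $\psi$ is nondegenerate on $Y_e(\Lambda)$ for $\lambda_1\le e<\lambda_0$.

For such a $\psi$, the quotient $Ry^i\psi/Ry^{i+1}\psi$ is a cyclic $k[x]$-module of dimension $\lambda_i$. It therefore has the basis $x^uy^i\psi$, $0\le u<\lambda_i$.

We now pass from $R$ to $P$. Let $\mathcal O$ be a lex set in which every exponent of every $z_i$ is less than $q$. The letters $m,m',m''$ denote monomials in the $z_i$, and we say that $x^uy^im$ *belongs to* $m$. Put $\mathcal O_m=\{x^uy^i:x^uy^im\in\mathcal O\}$, and denote its numbers $\lambda_i$ by $\lambda_i(m)$.

Fix $\xi_0,\xi_1,\ldots\in k$ such that the $\xi_l$ with $l<q$ are distinct. For $m=z_1^{b_1}\cdots z_r^{b_r}$, $p\in P$ and $w=x^uy^im$, set
$$p|_m=p(x,y,\xi_{b_1},\dots,\xi_{b_r}),\qquad N_m=\prod_{s=1}^r\prod_{l<b_s}(z_s-\xi_l),\qquad \hat w=x^uy^iN_m .$$
For $m'\in\mathcal O$, the constant $N_m|_{m'}$ is nonzero exactly when $m$ divides $m'$. The $\hat w$ of degree at most $j$ form a basis of $P_{\le j}$. Let $E_j(\mathcal O)$ be the span of those with $w\in\mathcal O$.

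We consider functionals of the form
$$\varphi(p)=\sum_{m\in\mathcal O}\psi_m(p|_m),\tag{2.1}$$
and put $\psi_m=0$ for $m\notin\mathcal O$. By the Chinese remainder theorem, $p\varphi\mapsto(p|_m\psi_m)_m$ identifies $P\varphi$ with $\bigoplus_mR\psi_m$. We call $\varphi$ *admissible for* $\mathcal O$ if each $\psi_m$ is admissible for $\mathcal O_m$. Then $y\varphi$ is admissible for $\mathcal O:y$.

**Lemma 2.5.** *(a) If $\psi_{m'}$ is admissible for all $m'\ge m$, then the $\hat w\varphi$ with $w\in\mathcal O$ and $w\ge y^im$ form a basis of $Ry^i\psi_m\oplus\bigoplus_{m'>m}R\psi_{m'}$.*

*(b) If $\varphi$ is admissible, then $E_j(\mathcal O)\to P_{\le j}\varphi$ is bijective for every $j$. In particular, $\varphi$ is normal if it is nondegenerate on every $E_j(\mathcal O)$.*

*Proof.* Part (a) follows from the bases given after Definition 2.4, since the matrix $(N_m|_{m'})_{m,m'\in\mathcal O}$ is triangular with nonzero diagonal. It also gives injectivity in (b).

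For surjectivity, let $w'=x^uy^im\notin\mathcal O$. By (a), $\hat w'\varphi$ is a combination of the $\hat w\varphi$ with $w\in\mathcal O$ and $w\ge y^im$. Every such $w$ has smaller degree than $w'$. If $w\ge w'$ this follows from (L), and otherwise $w=x^{u'}y^im$ with $u'<u$. ∎

## 3. Artinian Gorenstein algebras and SI-sequences over finite fields

We construct a normal admissible functional by repeatedly dividing by $y$. Given $\psi'$ on $R$, a solution of $y\psi=\psi'$ is specified by the moments $\psi(x^u)$, and these are arbitrary. The first lemma shows that admissibility leaves the early moments free.

**Lemma 3.1.** *Let $\Lambda\subset R$ be a nonempty lex set, and let $\psi'$ be admissible for $\Lambda:y$. There is a functional $\psi$ admissible for $\Lambda$, with $y\psi=\psi'$ and with any prescribed values $\psi(x^u)$ for $0\le u\le2\lambda_1-2$.*

*Proof.* Let $E'$ be the span of $\Lambda:y$. It maps isomorphically onto $C=R/\operatorname{Ann}\psi'$, and $C=k[x]_{<\lambda_1}\oplus yC$.

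We claim that every solution of $y\psi=\psi'$ is nondegenerate on $Y_{\lambda_1-1}=k[x]_{<\lambda_1}\oplus yE'$. Let $p=f+ys$ lie in the radical. Orthogonality to $yE'$ says that $p=0$ in $C$, so $f=0$ and $ys\psi'=0$. Then $s\psi'=p\psi$ vanishes on both $yC$ and $k[x]_{<\lambda_1}$. Hence $s=0$, proving the claim.

For $\lambda_1\le e<\lambda_0$, the Gram determinant on $Y_e$ involves only the moments up to $\psi(x^{2e})$. It is affine in this last moment, with slope the Gram determinant on $Y_{e-1}$. So we can make these determinants nonzero one after another.

Next choose $\psi(x^{2\lambda_0-1})$ arbitrarily, and let $G\in x^{\lambda_0}+Y_{\lambda_0-1}$ be orthogonal to $Y_{\lambda_0-1}$. Then $G\psi'=0$, so $G\psi$ vanishes on $yR$ as well as on $k[x]_{<\lambda_0}$. Define the remaining moments recursively by $\psi(x^vG)=0$ for $v\ge\lambda_0$. Now $G\psi=0$, so $\dim R\psi\le\lambda_0+\dim R\psi'=|\Lambda|$. Nondegeneracy on $Y_{\lambda_0-1}$ gives equality. ∎

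The free moments must make arbitrarily many determinants nonzero at once. The next lemma achieves this over a field of fixed size.

**Lemma 3.2.** *Let $q\ge5$. For $0\le J\le T$, let $W_J$ be a finite-dimensional space with a symmetric bilinear form $\Sigma_J$ and a linear surjection $\pi_J:W_J\to k[x]_{\le J}$. For a functional $\mu$ on $k[x]$, put*
$$B_J(p,p')=\Sigma_J(p,p')+\mu\big(\pi_J(p)\pi_J(p')\big).$$
*Suppose that for each $J$ there is an integer $e_J$, with $-1\le e_J<J$, such that $B_J$ is nondegenerate on $\pi_J^{-1}(k[x]_{\le e_J})$ for every $\mu$. Then some $\mu$ makes all of $B_0,\dots,B_T$ nondegenerate.*

*Proof.* Write $\mu_u=\mu(x^u)$. For fixed $J$, put $U_e=\pi_J^{-1}(k[x]_{\le e})$, and let $K_e$ be the radical of $B_J$ on $U_e$. It depends only on $\mu_0,\dots,\mu_{2e}$. Call $p$ *monic of degree $c$* if $\pi_J(p)$ is, and fix such a vector $v_c$ for each $c\le J$. For monic $p,p'$ of degrees $c,c'$,
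$$B_J(p,p')=\mu_{c+c'}+(\text{a function of the earlier moments}).\tag{3.1}$$
For $e\ge e_J$ we have $K_e\cap U_{e_J}=0$, so each line in $K_e$ contains exactly one monic vector.

The Gram determinant on $U_e$ is affine in $\mu_{2e}$, with slope the Gram determinant on $U_{e-1}$. Starting from $e_J$, we see that $\det B_J$ is a nonzero polynomial in the moments. This proves the lemma for infinite $k$.

Now let $k$ be finite, and choose $\mu_0,\dots,\mu_{2T}$ independently and uniformly. Let $G_i$ be the event that $B_0,\dots,B_i$ are nondegenerate. It depends only on $\mu_0,\dots,\mu_{2i}$. Put $\gamma_i=\Pr(G_i)$ and $\gamma_{-1}=1$. It suffices to prove, by induction on $J$, that
$$\gamma_J\ge\tfrac34\gamma_{J-1}.\tag{3.2}$$

*Step 1: the bad event.* Let $Z$ be the event that
$$\dim K_{J-1}\ge2\qquad\text{or}\qquad K_J\cap U_{J-2}\ne0 .$$
It depends only on $\mu_0,\dots,\mu_{2J-2}$. Fix these moments outside $Z$.

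If $K_{J-1}=0$, then $B_J$ is nondegenerate for all but one value of $\mu_{2J}$. Otherwise $K_{J-1}$ is spanned by a monic vector $p$, and $B_J$ is nondegenerate exactly when $B_J(p,v_J)\ne0$. If $p$ has degree at most $J-2$, this holds because we are outside $Z$. If $p$ has degree $J-1$, it holds for all but one value of $\mu_{2J-1}$. Therefore
$$\gamma_J\ge(1-1/q)\big(\gamma_{J-1}-\Pr(Z\cap G_{J-1})\big).\tag{3.3}$$

On $Z$ we have $K_{J-1}\cap U_{J-2}\ne0$. So $e_J\le J-3$ and $K_{J-2}\ne0$. Partition $Z$ into events $Z_i$, where $i$ is the largest index in $[e_J,J-3]$ with $K_i=0$.

*Step 2: long runs of degenerate forms are unlikely.* Fix $i$, and condition on any values of $\mu_0,\dots,\mu_{2i}$ for which $K_i=0$. For $e>i$, let $M_e$ be the set of monic vectors of $K_e$ if $K_{i+1},\dots,K_e$ are all nonzero. Otherwise let $M_e=\emptyset$. Put $a_e=\mathbb E|M_e|$. Then $a_{i+1}=1/q$.

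A monic vector $p$ of degree $c$, with $i<c\le e$, lies in $M_e$ exactly when $p\in M_c$ and $B_J(p,v_b)=0$ for $c<b\le e$. The first condition depends only on $\mu_0,\dots,\mu_{2c}$. By (3.1), the others prescribe the later moments $\mu_{c+b}$ one after another. Each further equation of this kind multiplies the probability by $1/q$. Summing over $p$ gives
$$\mathbb E|M_e\cap K_{e+l}|=q^{-l}a_e\qquad(0\le l\le J-e).\tag{3.4}$$

Let $n_e=|M_e\cap K_{e+1}|$, which depends only on $\mu_0,\dots,\mu_{2e+1}$. Suppose that $M_e\ne\emptyset$ and that there are monic vectors of degree $e+1$ orthogonal to $U_e$. Then $K_e\subseteq K_{e+1}$, and these vectors form a coset of $K_e$. Their number is $1+(q-1)n_e\le qn_e$. They lie in $K_{e+1}$ for exactly one value of $\mu_{2e+2}$, the same for all of them.

Counting separately the elements of $M_{e+1}$ of degree at most $e$ and of degree $e+1$, we get $a_{e+1}\le2\,\mathbb En_e=2a_e/q$. Hence
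$$a_{J-2}\le q^{-1}(2/q)^{J-3-i}.$$

*Step 3: the probability of $Z_i$.* We keep the conditioning of Step 2. By (3.4), the probability that $Z_i$ occurs with $K_J\cap U_{J-2}\ne0$ is at most $q^{-2}a_{J-2}$.

For the other alternative, condition further on the moments up to $\mu_{2J-3}$. The number $n_{J-2}$ counts the lines of a vector space, so it is $0$, $1$, or greater than $q$. If it is $0$, then $Z_i$ does not occur. If it is $1$, then $\dim K_{J-1}\ge2$ requires a vector of degree $J-1$ in $K_{J-1}$, and this happens for at most one value of $\mu_{2J-2}$. In all three cases the probability that $Z_i$ occurs with $\dim K_{J-1}\ge2$ is at most $n_{J-2}/q$. The expectation of this bound is $q^{-2}a_{J-2}$.

Thus $Z_i$ has conditional probability at most $2q^{-2}a_{J-2}$. We have $G_{J-1}\subseteq G_i$, and by induction $\gamma_i\le(4/3)^{J-1-i}\gamma_{J-1}$. Since $q\ge5$,
$$\Pr(Z\cap G_{J-1})\le\sum_{i=e_J}^{J-3}\gamma_i\,\frac{2}{q^3}\Big(\frac2q\Big)^{J-3-i}\le\frac{2}{125}\cdot\frac{16}{9}\sum_{l\ge0}\Big(\frac8{15}\Big)^l\gamma_{J-1}=\frac{32}{525}\gamma_{J-1}.$$
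As $32/525<1/16$, inequality (3.3) gives $\gamma_J\ge\frac45\cdot\frac{15}{16}\gamma_{J-1}$, which is (3.2). ∎

To apply Lemma 3.2 we need subspaces that are nondegenerate whatever the new moments are. We work in the following setting.

Let $\mathcal O$ be a nonempty lex set with all exponents of the $z_i$ less than $q$. Let $\varphi'$, with components $\psi'_m$, be admissible for $\mathcal O:y$, and assume that $y\varphi'$ is normal. Let $\varphi$ have the form (2.1), with $y\psi_m=\psi'_m$ for all $m$.

For $m\in\mathcal O$ and $0\le J\le\lambda_0(m)-2$, put $j=J+\deg m$. For $-1\le e\le J$, let $U(m,j,e)$ be the span of the $\hat w$ such that $w\in\mathcal O$, $\deg w\le j$, and at least one of the following holds:

- $y$ divides $w$;
- $w$ belongs to some $m'>m$;
- $w=x^um$ with $u\le e$.

Put $W(m,j)=U(m,j,J)$. If $p\in W(m,j)$ and $m''<m$, then $y$ divides $p|_{m''}$. So the form on $W(m,j)$ depends only on $\varphi'$ and on the $\psi_{m'}$ with $m'\ge m$. Call $m$ *good* if $\psi_m$ is admissible and $\varphi$ is nondegenerate on all the spaces $W(m,j)$.

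**Lemma 3.3.** *Suppose that every $m'>m$ in $\mathcal O$ is good. With $J$ and $j$ as above, let $a\in[0,J+1]$ be the largest integer such that $x^{J+1-a}y^a\in\mathcal O_m$. If $a=0$, suppose also that $\psi_m$ is admissible. Then $\varphi$ is nondegenerate on $U=U(m,j,J-a)$.*

*Proof.* Put $e=J-a$ and $\kappa=N_m|_m\ne0$. Call $m'\in\mathcal O$ *long* if some monomial of $\mathcal O$ of degree greater than $j$ belongs to it, and *short* otherwise. Then $m$ is long. By (L), if $m'$ is long and $m''<m'$ lies in $\mathcal O$, then $m''$ is long, and $\mathcal O$ contains every monomial of degree at most $j+1$ belonging to $m''$.

Suppose first that some long $m'>m$ has degree at most $j$, and take the smallest one. Then $a=J+1$ and $U=W(m',j)$. We are done because $m'$ is good.

Assume now that there is no such $m'$. Let $D\subseteq U$ be the span of the $\hat w$ for which $w\in\mathcal O$ belongs to a short monomial. Elements of $D$ restrict to zero at every long monomial. By Lemma 2.5(a), $D$ maps isomorphically onto $\bigoplus_{m'\text{ short}}R\psi_{m'}$.

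Let $p$ lie in the radical of $U$. Orthogonality to $D$ gives
$$p|_{m'}\psi_{m'}=0\quad\text{for every short }m'.\tag{3.5}$$
Write $p=yp_1+N_mf+\delta$ with $p_1\in P_{\le j-1}$, $f\in k[x]_{\le e}$ and $\delta\in D$.

*Step 1: $f=0$.* We may assume $e\ge0$. The monomial $x^ey^{a+1}m$ has degree $j+1$ and is not in $\mathcal O$. By (L), every $m'>m$ in $\mathcal O$ is short.

The functional $\chi=y^a\psi_m$ is admissible for $\Lambda=\mathcal O_m:y^a$, and $\lambda_{a+1}(m)\le e<\lambda_a(m)$. So $\chi$ is nondegenerate on
$$Y=Y_e(\Lambda)=k[x]_{\le e}\oplus y\operatorname{span}(\Lambda:y).$$
The orthogonal complement in $Y$ of the second summand is $K=\{s\in Y:ys\chi=0\}$. Consequently,
$$\chi\text{ pairs }K\text{ perfectly with }k[x]_{\le e}.\tag{3.6}$$

Since $x^ey\notin\Lambda$, the space $Y$ is the span of the monomials of $\Lambda$ of degree at most $e$. Hence $y^aN_mY\subseteq U$. For $s\in K$, equation (3.5) and $ys\chi=0$ give
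$$0=\varphi(p\,y^aN_ms)=\kappa^2\chi(sf).$$
By (3.6), $f=0$.

*Step 2: $p\varphi'=0$.* Apply Lemma 2.5(a) to $y^2\varphi$ and $\mathcal O:y^2$. It gives $\delta_1\in D\cap P_{\le j-2}$ such that $(p_1-\delta_1)|_{m'}\,y^2\psi_{m'}=0$ for every short $m'$. Comparing long and short components separately, we find
$$p\varphi'=(p_1-\delta_1)\,y^2\varphi .$$
The left side vanishes on $E_{j-1}(\mathcal O:y)$, because $yE_{j-1}(\mathcal O:y)\subseteq U$. By Lemma 2.5(b), it vanishes on $P_{\le j-1}$. Since $y^2\varphi=y\varphi'$ is normal, both sides are zero. Thus $p|_{m''}\psi'_{m''}=0$ for every $m''$.

*Step 3: $p=0$.* Suppose that $p$ involves some $\hat w$ with $w$ belonging to $m''<m$, and take the smallest such $m''$. Then $p|_{m''}$ is a nonzero combination of monomials of degree at most $j-\deg m''$. These all lie in $\mathcal O_{m''}:y$, which contradicts $p|_{m''}\psi'_{m''}=0$.

So $p\in N_mp_0+D$, where $p_0$ is a combination of monomials of $\mathcal O_m$ of degree at most $J$, and $p_0\psi'_m=0$. Suppose that $p_0\ne0$, and let $y^i$ be the largest power of $y$ dividing it.

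If $i<a$, then all $x^uy^i$ of degree at most $J$ lie in $\mathcal O_m:y$. The corresponding functionals $x^uy^i\psi'_m$ are independent modulo $Ry^{i+1}\psi'_m$, a contradiction.

If $i\ge a$, then $e\ge0$ and $p_0=y^as$ with $s\in K$. For every $f'\in k[x]_{\le e}$ we get $0=\varphi(pN_mf')=\kappa^2\chi(sf')$. By (3.6), $s=0$, again a contradiction.

Therefore $p\in D$, and (3.5) gives $p=0$. ∎

**Proposition 3.4.** *Let $q\ge5$, and let $\mathcal O$ be a lex set with all exponents of the $z_i$ less than $q$. There is a functional $\varphi$ admissible for $\mathcal O$ such that $y^i\varphi$ is normal for all $i\ge0$.*

*Proof.* We use induction on $|\mathcal O|$, starting with the empty set. Let $\varphi'$ be such a functional for the smaller set $\mathcal O:y$. Begin with arbitrary solutions of $y\psi_m=\psi'_m$. We replace them in decreasing order of $m$ so that each $m$ becomes good. Changing $\psi_m$ does not affect the goodness of any $m'>m$.

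Suppose that all $m'>m$ are good, and regard $\mu=\psi_m|_{k[x]}$ as unknown. For $0\le J<\lambda_1(m)$, put $j=J+\deg m$ and
$$W_J=W(m,j),\qquad \pi_J(p)=p|_m(x,0).$$
Then $\pi_J$ maps onto $k[x]_{\le J}$, and $\pi_J^{-1}(k[x]_{\le e})=U(m,j,e)$. The form on $W_J$ is the sum of $\mu(\pi_J(p)\pi_J(p'))$ and a symmetric form independent of $\mu$.

In this range $x^Jy\in\mathcal O_m$, so $a\ge1$ in Lemma 3.3. That lemma verifies the hypothesis of Lemma 3.2 with $e_J=J-a$. We obtain moments $\mu_0,\dots,\mu_{2\lambda_1(m)-2}$ that make all these forms nondegenerate. Lemma 3.1 completes them to an admissible $\psi_m$.

For $\lambda_1(m)\le J\le\lambda_0(m)-2$ we have $a=0$, and Lemma 3.3 now gives nondegeneracy on $W(m,j)$ itself. Hence $m$ is good.

At the end $\varphi$ is admissible, and it is nondegenerate on $W(1,j)=E_j(\mathcal O)$ for $j\le\lambda_0(1)-2$. By (L), no monomial of $\mathcal O$ has degree greater than $\lambda_0(1)-1$. So for all larger $j$ we have $E_j(\mathcal O)\cong P/\operatorname{Ann}\varphi$, on which $\varphi$ is automatically nondegenerate. By Lemma 2.5(b), $\varphi$ is normal. So is $y^i\varphi=y^{i-1}\varphi'$ for $i\ge1$. ∎

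We can now prove the main theorem.

**Theorem 3.5.** *Let $k$ be a field with at least five elements, and let $h=(h_0,\dots,h_d)$ be a sequence of positive integers. If $k=\mathbb F_q$ is finite and $d\ge2q$, assume that*
$$h_q-h_{q-1}<\binom{q+2}{2}.\tag{$*$}$$
*Then $h$ is the Hilbert function of an Artinian Gorenstein $k$-algebra with the SLP if and only if $h$ is an SI-sequence.*

*Proof.* Let $A$ be Artinian Gorenstein with Hilbert function $h$ and a weak Lefschetz element $\ell$. Then $h$ is symmetric. Once $\times\ell$ is surjective it stays surjective, so $h$ is unimodal. It follows that $g$ is the Hilbert function of $A/\ell A$, so $h$ is an SI-sequence. This direction holds over every field and does not use $(*)$.

Conversely, let $h$ be an SI-sequence, and let $\mathcal O$ be the lex set given by Theorem 2.3. Suppose that $q$ is finite and that some $z_i^q$ divides a monomial of $\mathcal O$. By (L), $\mathcal O$ then contains all $\binom{q+2}{2}$ monomials of degree $q$ in $x,y,z_1$. This forces $d\ge2q$ and contradicts $(*)$.

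So Proposition 3.4 provides a normal functional $\varphi$ admissible for $\mathcal O$. By Lemma 2.5(b), $\dim P_{\le j}\varphi=g_0+\dots+g_j$ for every $j$. Lemma 2.2 completes the proof. ∎

## 4. Small codimension and small fields

Condition $(*)$ is automatic in several cases.

**Corollary 4.1.** *Over every field with at least five elements, the Hilbert functions of Artinian Gorenstein algebras of codimension at most three with the SLP are exactly the SI-sequences with $h_1\le3$.*

*Over $\mathbb F_q$ with $q\ge5$, an SI-sequence of any codimension is realized with the SLP if $d<2q$ or if $h_q<\binom{q+3}{3}$. The last condition covers all SI-sequences of codimension four and initial degree at most $q$.*

*Proof.* Suppose that $d\geq 2q$ and $(*)$ fails. Then the lex set of $g$ contains every monomial of degree at most $q$ in $x,y,z_1$. Hence $h_1\ge4$ and $h_q\ge\binom{q+3}{3}$. ∎

The assumption $q\ge5$ was used only to obtain normality. Harima's characterization therefore extends further.

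**Theorem 4.2.** *Theorem 3.5 holds for every field, including $\mathbb F_2$, $\mathbb F_3$ and $\mathbb F_4$, if the SLP is replaced by the WLP. In particular, every SI-sequence with $h_1\le3$ is realized with the WLP over every field.*

*Proof.* Repeated use of Lemma 3.1 gives an admissible functional for each $\mathcal O_m$ over any field. Apply Lemmas 2.5(b) and 2.2 to the resulting functional (2.1). ∎

Non-reduced schemes cannot be avoided in such a construction, even in codimension three. The next statement is an instance of the phenomenon found by Roberts and Roitman [11].

**Proposition 4.3.** *Let $q$ be finite and $\rho>q^2+q+1$. No reduced zero-dimensional subscheme $X\subset\mathbb P^2_{\mathbb F_q}$ has*
$$\Delta h_X=(1,2,\dots,\rho-1,\rho,\rho,\rho-1,\rho-1,\dots,2,2,1,1).$$

*Proof.* We use the theorem of E. D. Davis [5]: if $\Delta h_X(j)=\Delta h_X(j+1)=i>0$, then the forms of degree at most $j+1$ in $I(X)$ have a greatest common divisor of degree $i$.

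We obtain forms $F_1\mid F_2\mid\dots\mid F_\rho$ with $\deg F_i=i$, where $F_\rho$ spans $I(X)_\rho$. They are defined over $\mathbb F_q$, since greatest common divisors are unchanged by field extension. So $F_\rho$ is a product of $\rho$ linear forms over $\mathbb F_q$. If $X$ were reduced, a form of least degree in $I(X)$ would be squarefree. But the plane has only $q^2+q+1$ lines over $\mathbb F_q$. ∎

Over an infinite field such an $X$ exists by [6, Theorem 4.1], and it is the starting point of the construction in [1]. Corollary 4.1 realizes the corresponding SI-sequences over $\mathbb F_q$, $q\geq5$, although $X$ does not exist there.

### Summary

The characterization of [1] holds over every field with at least five elements, unconditionally in codimension at most three and under $(*)$ in general. The statement one would ultimately want is that it holds for every sequence over every field. We have neither proved nor disproved this, and two cases remain.

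The first consists of the SI-sequences violating $(*)$. We used that condition only to place the functionals $\psi_m$ on distinct parallel planes.

The second is the SLP over $\mathbb F_2$, $\mathbb F_3$ and $\mathbb F_4$. For $\mathbb F_2$ a different argument is needed, because Lemma 3.2 is false there. Take $W_J=k[x]_{\le J}$ with its monomial basis, and
$$\Sigma_0=(1),\qquad \Sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \Sigma_2=\operatorname{diag}(0,1,0).$$
Nondegeneracy of $B_0$ and $B_1$ forces $\mu_0=\mu_1=0$, and then $\det B_2=\mu_2^2(\mu_2+1)=0$.
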